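\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\bd}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\GL}{GL}

\title{Failure of cancellation for algebraic stability}
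\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 4$ we construct a birational self-map $f$ of $\cp^d$ that is not algebraically stable on any smooth projective model, although $f\times\id_{\cp^1}$ is conjugate to an algebraically stable map of $(\cp^1)^{d+1}$. This answers a question of Kuznetsova. The examples are monomial. The main step is to show that a stable model, toric or not, forces the matrix of exponents to satisfy trace inequalities from symbolic dynamics. Only the first of these inequalities can be evaded by adding a trivial factor. We therefore also obtain a map of $\cp^4$ whose high iterates all have stable models but which has no stable model after product with any identity map.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dynamics of a rational map is much easier to study once one has found a good birational model for its domain. Let $X$ be a smooth complex projective variety and $f:X\dashrightarrow X$ a dominant rational map. Following Forn{\ae}ss and Sibony \cite{FS}, one calls $f$ \emph{algebraically stable} if $(f^n)^*=(f^*)^n$ on the N\'eron--Severi group $\NS(X)$ for all $n\geq 1$. In this case a single integer matrix governs the degrees of all iterates. We say that a rational self-map \emph{has a stable model} if it is birationally conjugate to an algebraically stable map of a smooth projective variety.

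Every birational surface map has a stable model, by a theorem of Diller and Favre \cite{DF}. This is false for non-invertible surface maps \cite{Fa}, and it is false for birational maps in dimension three and higher \cite{BDJK,Ku}. To carry such examples into higher dimensions, it is natural to replace $f$ by $f\times\id_Y$. If $f$ has a stable model, then so does the product. Kuznetsova \cite[\S 1]{Ku} proved the converse implication for three related properties: regularizability, projective regularizability and pseudo-regularizability. She asked whether it holds for algebraic stability. That is, \emph{if $f$ is birational and $f\times\id_Y$ has a stable model, must $f$ have one?}

We show that the answer is no. Recall that $Y$ is \emph{ruled} if it is birational to $\cp^1\times Y'$ for some variety $Y'$.

\begin{thma}
For every $d\geq 4$ there is a birational map $f:\cp^d\dashrightarrow\cp^d$ such that $f$ has no stable model, but $f\times\id_{\cp^1}$ has one. More generally, $f\times\id_Y$ has a stable model when $Y$ is ruled, and it has none when $Y$ is not uniruled.
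\end{thma}

In particular, if $Y$ is a curve or a surface, then $f\times\id_Y$ has a stable model exactly when $Y$ is ruled. For $d=4$ one can take
\begin{equation}
\label{explicit}
f(x_1,x_2,x_3,x_4)=\left(\frac{x_3x_4}{x_1^2x_2},\ x_1^2x_2x_3^5x_4^4,\ x_1^2x_2^3x_4^4,\ x_1^3x_3^4\right).
\end{equation}

All our examples are monomial. For a $d\times d$ integer matrix $A=(a_{ij})$ with $\det A\neq0$, let $f_A$ be the self-map of $T=(\C^*)^d$ whose $i$th coordinate is $\prod_j x_j^{a_{ij}}$. It is birational when $A\in\GL_d(\Z)$. Degree growth and stability of these maps on toric varieties have been studied in \cite{Fa,HP,JW,Lin}. The best known obstruction to stability is a leading eigenvalue whose argument is an irrational multiple of $\pi$. We work in the opposite situation.

\begin{defn}
An integer matrix $A$ of size $d\geq2$ is of \emph{Perron type} if its characteristic polynomial $\chi_A$ is irreducible over $\Q$ and has a positive root $\lambda$ that is strictly larger than the modulus of every other root.
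\end{defn}

For such $A$, all sufficiently high iterates of $f_A$ have stable models (Proposition \ref{iterates}). An obstruction for $f_A$ itself must therefore be sensitive to more than asymptotic behavior. Ours is expressed through the \emph{net traces}
$$
\tau_n(A):=\sum_{k\mid n}\mu(n/k)\tr A^k ,
$$
where $\mu$ is the M\"obius function. Thus $\tau_1(A)=\tr A$ and $\tau_2(A)=\tr A^2-\tr A$.

\begin{thmb}
Let $A$ be of Perron type and $Y$ be a variety. If $f_A\times\id_Y$ has a stable model, then $\tau_n(A)\geq0$ for all $n\geq2$. If in addition $Y$ is a point, or more generally is not uniruled, then also $\tr A\geq 0$.
\end{thmb}

We stress that the model in Theorem B need not be toric, nor even contain the torus. Theorem A comes from the special role of $n=1$. We find matrices $A$ of trace $-1$ for which $A\oplus(1)$, of trace zero, is conjugate over $\Z$ to a nonnegative matrix. The remaining inequalities hold whatever the factor $Y$, and this gives the following.

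\begin{thmc}
There is a birational map $g:\cp^4\dashrightarrow\cp^4$ such that $g^n$ has a stable model for all sufficiently large $n$, but $g\times\id_Y$ has no stable model for any variety $Y$.
\end{thmc}

Two ingredients of the proof come from earlier work. Kuznetsova \cite{Ku} treats monomial maps of $(\C^*)^3$ with non-real leading eigenvalues by letting pullback act on the boundary divisors of a hypothetical stable model. This yields a nonnegative matrix that contains the action on characters. We use the same device. The new point is that for $A$ of Perron type we can identify \emph{all} eigenvalues of this matrix, which makes its traces accessible. The trace inequalities themselves belong to symbolic dynamics. Lind \cite{Li} observed that a Perron number of negative trace is not the spectral radius of a nonnegative integer matrix whose size is its degree. The net trace conditions appear in the work of Boyle and Handelman \cite{BH}.

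Our results leave two things open. Kuznetsova asks the same cancellation question for projective pseudo-regularizability, and we do not address it. We also do not know whether Theorem A holds for $d=3$. A matrix in $\GL_3(\Z)$ of Perron type has an eigenvalue of modulus less than one. Its trace therefore exceeds $-1$, and our construction cannot apply.

In \S\ref{background} we describe stability in terms of valuations, and in \S\ref{monomial} we study orbits of valuations under monomial maps. Theorem B is proved in \S\ref{traces}, and Theorems A and C in \S\ref{examples}.

\section{Rational maps and valuations}
\label{background}

All varieties are irreducible and defined over $\C$. In this section $X$ is smooth and projective, and $F:X\dashrightarrow X$ is a dominant rational map.

By a \emph{valuation} we mean a real valuation $u$ of $\C(X)$ that is trivial on $\C$. It has a center on $X$. For $D\in\Div(X)$ we set $u(D):=u(\varphi)$, where $\varphi$ is a local equation for $D$ at the generic point of the center. This is linear in $D$. When $D$ is effective we have $u(D)\geq0$, with strict inequality exactly when the center lies in the support of $D$.

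The pushforward of $u$ is given by $(F_*u)(\varphi):=u(\varphi\circ F)$, and it satisfies $(F^n)_*=(F_*)^n$. Since $F$ is regular at the generic point of every prime divisor $E\subset X$, the usual pullback of divisors is described by
\begin{equation}
\label{pullback}
\ord_E(F^*D)=(F_*\ord_E)(D).
\end{equation}
Pullback preserves effective divisors, and $F^*\dv\varphi=\dv(\varphi\circ F)$. We need the following standard fact.

\begin{prop}
\label{divisorlevel}
If $F$ is algebraically stable, then $(F^n)^*=(F^*)^n$ on $\Div(X)$ for all $n\geq1$.
\end{prop}

\begin{proof}
Fix $n$ and set $\Delta(D):=F^*(F^n)^*D-(F^{n+1})^*D$. The operator $\Delta$ is linear and vanishes on principal divisors. So it suffices to show that $\Delta(D)=0$ when $D$ is very ample. Let $E$ be a prime divisor and $u=F_*\ord_E$. By \eqref{pullback},
$$
\ord_E\Delta(D)=u\big((F^n)^*D\big)-(F^n_*u)(D).
$$
We may replace $D$ by a linearly equivalent effective divisor that does not contain the center of $F^n_*u$. The second term then vanishes and the first is nonnegative. Hence $\Delta(D)$ is effective. Its class in $\NS(X)$ is zero by stability, so $\Delta(D)=0$.
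\end{proof}

We will use two further known results. The first is Izumi's inequality; see \cite[Proposition 5.10]{JM}.

\begin{thm}
\label{izumi}
Let $W$ be a smooth variety and $u$ a divisorial valuation of $\C(W)$ with center $Z\subset W$. There is a constant $C$ such that $0\leq u(D)\leq C\mult_Z D$ for all effective divisors $D$ on $W$.
\end{thm}

The second is a familiar consequence of Abhyankar's lemma.

\begin{prop}
\label{almostholomorphic}
Let $\pi:X\dashrightarrow Y$ be a dominant rational map to a projective variety that is not uniruled. Then $\pi$ restricts to a proper morphism $X_0\to Y_0$ between dense open subsets.
\end{prop}

\begin{proof}
Let $\Gamma$ be the normalized graph of $\pi$, and let $Z\subset\Gamma$ be the exceptional set of $\Gamma\to X$. Since $X$ is smooth, a general point of each component of $Z$ lies on a rational curve contracted by $\Gamma\to X$ \cite[Proposition 1.3]{KM}. Such a curve is not contracted by $\Gamma\to Y$. As $Y$ is not uniruled, the image of $Z$ in $Y$ is a proper closed subset. Let $Y_0$ be its complement. The preimage $X_0$ of $Y_0$ in $\Gamma$ is proper over $Y_0$, and it maps isomorphically onto an open subset of $X$.
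\end{proof}

\section{Action of monomial maps on valuations}
\label{monomial}

We write $x^m=x_1^{m_1}\cdots x_d^{m_d}$ for $m\in\Z^d$. Then $x^m\circ f_A=x^{A^tm}$ and $f_A\circ f_B=f_{AB}$. In particular, matrices that are conjugate over $\Z$ define conjugate maps.

\subsection{Nonnegative matrices and high iterates}
All the stable models that we construct come from the next observation, which is well known (compare \cite{JW,Lin}).

\begin{prop}
\label{nonnegative}
Let $B$ be a nonsingular $r\times r$ matrix of nonnegative integers, and let $Y'$ be a smooth projective variety. Then $f_B\times\id_{Y'}$ is algebraically stable on $(\cp^1)^r\times Y'$.
\end{prop}

\begin{proof}
The N\'eron--Severi group is $\Z^r\oplus\NS(Y')$, where $\Z^r$ has as basis the classes $H_i$ of the hypersurfaces $\{x_i=\mathrm{const}\}$. The pullback of $H_i$ is the class of $\{\prod_jx_j^{b_{ij}}=\mathrm{const}\}$, which is $\sum_jb_{ij}H_j$. So pullback is given by $B^t\oplus\id$. Since $B^n$ is also nonnegative, pullback by the $n$th iterate is $(B^n)^t\oplus\id=(B^t\oplus\id)^n$.
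\end{proof}

For the rest of this section and the next, $A$ is of Perron type. Note that $\lambda>1$, because $\lambda^d>|\det A|\geq1$. Let $v\in\R^d$ be an eigenvector for $\lambda$, and let $\ell$ be the linear form with $\ell\circ A=\lambda\ell$ and $\ell(v)=1$. Then
\begin{equation}
\label{limit}
\lambda^{-n}A^nw\longrightarrow\ell(w)v\qquad\text{for all }w\in\R^d.
\end{equation}

\begin{lem}
\label{irrational}
For all nonzero $m,w\in\Z^d$ we have $\pair{m}{v}\neq0$ and $\ell(w)\neq0$. Consequently $\pair{m}{A^nw}$ tends either to $+\infty$ or to $-\infty$.
\end{lem}

\begin{proof}
The sets $\{m\in\Q^d:\pair mv=0\}$ and $\{w\in\Q^d:\ell(w)=0\}$ are proper subspaces of $\Q^d$, invariant under $A^t$ and $A$ respectively. Both are zero since $\chi_A$ is irreducible. The last assertion follows from \eqref{limit}.
\end{proof}

The next result is of the kind proved by Jonsson and Wulcan \cite{JW}. We include the short argument.

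\begin{prop}
\label{iterates}
The map $f_A^n$ has a stable model for all sufficiently large $n$.
\end{prop}

\begin{proof}
Choose a rational polyhedral cone $\sigma$ with $v$ in its interior and with $\ell>0$ on $\sigma\setminus\{0\}$. Subdivide $\sigma$ into regular cones \cite[\S2.6]{Fu}. By Lemma \ref{irrational}, $v$ lies on no rational hyperplane. So it is interior to one of the $d$-dimensional cones of the subdivision. That cone is generated by a basis $e_1,\dots,e_d$ of $\Z^d$ with $\ell(e_i)>0$. By \eqref{limit} it contains every $A^ne_i$ once $n$ is large. Thus $A^n$ is nonnegative in this basis, and Proposition \ref{nonnegative} applies.
\end{proof}

\subsection{Orbits of divisorial valuations}
Fix a smooth projective variety $Y$, possibly a point, and set $F=f_A\times\id_Y$. Let $X$ be any smooth projective variety birational to $T\times Y$. We identify $\C(X)$ with $\C(Y)(x_1,\dots,x_d)$ and regard $F$ also as a rational self-map of $X$. For a valuation $u$ we set
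$$
\trop(u):=(u(x_1),\dots,u(x_d)).
$$
Then $\trop(F_*u)=A\trop(u)$, and $F_*u$ agrees with $u$ on $\C(Y)$. For a prime divisor $E\subset X$ we write $w_E:=\trop(\ord_E)\in\Z^d$. The orbit of $\ord_E$ behaves in one of two ways, according to whether or not $w_E$ vanishes.

\begin{lem}
\label{bounded}
If $w_E=0$, then for each $D\in\Div(X)$ the sequence $(F^n_*\ord_E)(D)$ is bounded.
\end{lem}

\begin{proof}
Since $w_E=0$ and $Y$ is projective, $\ord_E$ has a center $Z$ on the smooth variety $W=T\times Y$. The map $F:W\to W$ is an \'etale morphism. So for any effective divisor $G$ on $W$, Theorem \ref{izumi} gives
$$
0\leq(F^n_*\ord_E)(G)=\ord_E\big((F^n)^*G\big)\leq C\mult_Z(F^n)^*G\leq C\max_{p\in W}\mult_pG .
$$
The right side is finite and independent of $n$. Applying this to the divisors of zeros and poles on $W$ of a nonzero rational function $\varphi$, we see that $(F^n_*\ord_E)(\varphi)$ is bounded. The lemma follows because $D$ is defined by finitely many local equations.
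\end{proof}

\begin{lem}
\label{linear}
If $w_E\neq0$, then for each $D\in\Div(X)$ there exist $m\in\Z^d$ and $\kappa\in\Z$ such that
\begin{equation}
\label{form}
(F^n_*\ord_E)(D)=\pair{m}{A^nw_E}+\kappa\qquad\text{for all large }n.
\end{equation}
If $\ord_E$ is trivial on $\C(Y)$, one can take $\kappa=0$.
\end{lem}

\begin{proof}
Write $u_n=F^n_*\ord_E$. Consider first a nonzero Laurent polynomial $P=\sum c_mx^m$, where the sum is finite and $c_m\in\C(Y)^*$. Its terms have values
$$
u_n(c_mx^m)=\pair{m}{A^nw_E}+\ord_E(c_m).
$$
By Lemma \ref{irrational}, the difference between the values of two distinct terms tends to $+\infty$ or to $-\infty$. So for large $n$, one fixed term has strictly smaller value than all the others, and this value equals $u_n(P)$. Taking quotients, we find that for every $\varphi\in\C(X)^*$ the sequence $u_n(\varphi)$ eventually has the form \eqref{form}, with $\kappa=0$ if $\ord_E$ is trivial on $\C(Y)$. In particular, by Lemma \ref{irrational} again, the sign of $u_n(\varphi)$ is eventually constant.

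Now cover $X$ by finitely many affine open sets $U$ on each of which $D$ has an equation $\varphi_U$. Fix finitely many generators for each algebra $\C[U]$. The center of $u_n$ meets $U$ if and only if $u_n$ is nonnegative on the generators of $\C[U]$. For large $n$ this condition is independent of $n$. Hence a single $U$ meets the center of $u_n$ for all large $n$, and then $u_n(D)=u_n(\varphi_U)$.
\end{proof}

\section{Algebraic stability and traces}
\label{traces}

In this section we prove Theorem B. The statement depends only on the birational class of $Y$, so we may keep the notation of the previous subsection. We assume from now on that $F$ is algebraically stable on $X$.

Let $\bd$ be the set of prime divisors $E\subset X$ with $w_E\neq0$. These are the components of the divisors $\dv x_1,\dots,\dv x_d$, so $\bd$ is finite. Set $D_0=\sum_{E\in\bd}E$.

\begin{lem}
\label{growth}
For every $E\in\bd$ we have $\ord_E\big((F^n)^*D_0\big)\to\infty$.
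\end{lem}

\begin{proof}
Choose $C>0$ with $-CD_0\leq\dv x_1\leq CD_0$. Then \eqref{pullback} gives
$$
C\ord_E\big((F^n)^*D_0\big)=C\,(F^n_*\ord_E)(D_0)\geq\big|(F^n_*\ord_E)(x_1)\big|.
$$
The right side is the absolute value of the first coordinate of $A^nw_E$. It tends to infinity by Lemma \ref{irrational}.
\end{proof}

\begin{lem}
\label{closed}
If $E'\in\bd$, then every component $E$ of $F^*E'$ belongs to $\bd$.
\end{lem}

\begin{proof}
Proposition \ref{divisorlevel} and the fact that $F^*$ preserves effective divisors give
$$
\ord_E\big((F^{n+1})^*D_0\big)=\ord_E\big(F^*(F^n)^*D_0\big)\geq\ord_E(F^*E')\cdot\ord_{E'}\big((F^n)^*D_0\big).
$$
The right side tends to infinity by Lemma \ref{growth}. The left side equals $(F^{n+1}_*\ord_E)(D_0)$, so Lemma \ref{bounded} implies that $w_E\neq0$.
\end{proof}

Thus $F^*$ preserves the lattice $\Z^{\bd}$ of divisors supported on $D_0$. It acts there by the nonnegative integer matrix $N$ with entries $N_{E,E'}=\ord_E(F^*E')$. By Proposition \ref{divisorlevel} and \eqref{pullback},
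\begin{equation}
\label{entries}
(N^n)_{E,E'}=(F^n_*\ord_E)(E')\qquad\text{for all }n\geq1.
\end{equation}

\begin{prop}
\label{spectrum}
The characteristic polynomial of $N$ is $t^a\chi_A(t)^b(t-1)^c$ for some integers $a,c\geq0$ and $b\geq1$.
\end{prop}

\begin{proof}
By the Cayley--Hamilton theorem, a sequence $\pair{m}{A^nw}+\kappa$ satisfies the linear recurrence with characteristic polynomial $(t-1)\chi_A(t)$. So \eqref{entries} and Lemma \ref{linear} give
$$
N^n(N-I)\chi_A(N)=0
$$
for large $n$. Since $\chi_A$ is irreducible, the characteristic polynomial of $N$ has the stated form with $b\geq0$. Finally, $m\mapsto\dv x^m$ embeds $\Z^d$ in $\Z^{\bd}$ and intertwines $A^t$ with $N$. Hence $b\geq1$.
\end{proof}

When $Y$ is not uniruled, the eigenvalue $1$ can be removed. Let $\bd_h$ be the set of those $E\in\bd$ for which $\ord_E$ is trivial on $\C(Y)$. Let $N_h$ be the square submatrix of $N$ indexed by $\bd_h$. If $Y$ is a point, then $N_h=N$.

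\begin{prop}
\label{horizontal}
If $Y$ is a point or is not uniruled, then the characteristic polynomial of $N_h$ is $t^a\chi_A(t)^b$ for some $a\geq0$ and $b\geq1$.
\end{prop}

\begin{proof}
By Proposition \ref{almostholomorphic}, projection to $Y$ restricts to a proper morphism $X_0\to Y_0$. Its generic fiber $X_\eta$ is a normal proper variety over $\C(Y)$. A valuation is trivial on $\C(Y)$ if and only if its center on $X$ meets $X_\eta$. The function $x_1$ is transcendental over $\C(Y)$, so it has a pole on $X_\eta$. Thus $\bd_h\neq\emptyset$.

Let $E\in\bd_h$ and $E'\in\bd\setminus\bd_h$. The center of $F_*\ord_E$ meets $X_\eta$, whereas $E'$ does not. Hence $N_{E,E'}=0$, and $N$ is block triangular. It follows that the rows of $N^n$ indexed by $\bd_h$ are the rows of $N_h^n$ extended by zeros.

By Lemma \ref{growth}, the sums of these rows tend to infinity, so $N_h$ is not nilpotent. On the other hand, \eqref{entries} and the last assertion of Lemma \ref{linear} give $N_h^n\chi_A(N_h)=0$ for large $n$. The proposition follows from the irreducibility of $\chi_A$.
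\end{proof}

\begin{proof}[Proof of Theorem B]
Regard $N$ as the adjacency matrix of a directed graph with multiple edges. Then $\tr N^k$ is the number of closed paths of length $k$ with a marked starting point. By M\"obius inversion, $\tau_n(N)$ counts those of length $n$ that are not repetitions of a shorter one. So $\tau_n(N)\geq0$.

Proposition \ref{spectrum} gives $\tr N^k=b\tr A^k+c$ for all $k\geq1$. For $n\geq2$ we have $\sum_{k\mid n}\mu(n/k)=0$, and therefore
$$
b\,\tau_n(A)=\tau_n(N)\geq0 .
$$
This proves the first assertion. If $Y$ is a point or is not uniruled, then Proposition \ref{horizontal} shows that $\tr N_h$ is a positive multiple of $\tr A$. Since $N_h$ is nonnegative, $\tr A\geq0$.
\end{proof}

\section{Examples}
\label{examples}

Recall that a nonnegative matrix is \emph{primitive} if some power has positive entries. Equivalently, its graph is strongly connected and the lengths of its cycles have no common factor. Theorem B reduces Theorem A to a search for matrices.

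\begin{cor}
\label{criterion}
Let $B\in\GL_{d+1}(\Z)$, $d\geq2$, be a primitive nonnegative matrix with zero diagonal. Suppose that $B$ is conjugate over $\Z$ to $A\oplus(1)$, where $\chi_A$ is irreducible. Then $f=f_A$ satisfies the conclusions of Theorem A.
\end{cor}

\begin{proof}
By the Perron--Frobenius theorem, $B$ has a simple positive eigenvalue $\lambda$ that strictly dominates the others. Since $|\det B|=1$, we have $\lambda>1$. So $\lambda$ is an eigenvalue of $A$, and $A\in\GL_d(\Z)$ is of Perron type. Moreover $\tr A=\tr B-1=-1$. By Theorem B, $f_A\times\id_Y$ has no stable model when $Y$ is a point or is not uniruled.

If $Y$ is birational to $\cp^1\times Y'$ with $Y'$ smooth and projective, then $f_A\times\id_Y$ is conjugate to $f_B\times\id_{Y'}$. The latter is algebraically stable by Proposition \ref{nonnegative}.
\end{proof}

\subsection{Proof of Theorem A for $d=4$}
Let
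$$
B=\begin{pmatrix}
0&2&1&0&4\\
2&0&0&1&5\\
4&0&0&5&0\\
1&0&2&0&0\\
1&3&0&4&0
\end{pmatrix},
\qquad
p=\begin{pmatrix}1\\1\\-1\\-1\\0\end{pmatrix},
\qquad
q=(1,-1,1,0,-1).
$$
The graph of $B$ contains the cycles $1\to2\to1$, $1\to5\to1$ and $1\to3\to4\to1$, so $B$ is primitive. One checks that $Bp=p$, $qB=q$ and $qp=-1$. Hence $\Z^5=\ker q\oplus\Z p$ is a $B$-invariant splitting. So $B$ is conjugate over $\Z$ to $A\oplus(1)$, where $A$ is the map induced on $\Z^5/\Z p$. In this quotient $e_1=-e_2+e_3+e_4$, and in the basis $e_2,\dots,e_5$ we find
$$
A=\begin{pmatrix}
-2&-1&1&1\\
2&1&5&4\\
2&3&0&4\\
3&0&4&0
\end{pmatrix},
\qquad
\chi_A(t)=t^4+t^3-36t^2-93t+1 .
$$
In particular $\det B=\det A=1$. Neither $1$ nor $-1$ is a root of $\chi_A$. If $\chi_A$ were a product of two monic integer quadratics, their constant terms would both be $1$ or both be $-1$. The coefficients of $t^3$ and $t$ in $\chi_A$ would then agree up to sign, which they do not. So $\chi_A$ is irreducible, and Corollary \ref{criterion} applies. The map $f_A$ is \eqref{explicit}.
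\qed

\subsection{Proof of Theorem A for $d\geq5$}
Let $r=d+1\geq6$, and let $s\geq r$ be an integer to be chosen. Define an $r\times r$ matrix $B$ by $b_{i,i+1}=1$ for $1\leq i<r$ and
$$
b_{21}=s+1,\quad b_{43}=4,\quad b_{41}=s+r-10,\quad b_{51}=2s+9-r,\quad b_{r1}=1,
$$
with all other entries zero. The listed entries are positive and the diagonal is zero.

The only forward edges in the graph of $B$ are $i\to i+1$. So every simple cycle has the form $i\to i+1\to\dots\to j\to i$. The cycles thus correspond to the intervals $[1,2]$, $[3,4]$, $[1,4]$, $[1,5]$ and $[1,r]$, and $B$ is primitive. Only the first two intervals are disjoint. Expanding the determinant by cycles therefore gives
\begin{align*}
P_s(z):=\det(I-zB)={}&\big(1-(s+1)z^2\big)(1-4z^2)\\
&-(s+r-10)z^4-(2s+9-r)z^5-z^r .
\end{align*}
The coefficient of $z^r$ shows that $\det B=\pm1$. We use this formula to define $P_s$ for all $s$. Direct computation gives
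\begin{equation}
\label{pencil}
P_s(z)=P_0(z)-sz^2(1-z)^2(1+2z),\qquad P_0(1)=0,\qquad P_0'(1)=1 .
\end{equation}
So the characteristic polynomial of $B$ factors as $t^rP_s(1/t)=(t-1)\chi(t)$, with $\chi\in\Z[t]$ and $\chi(1)=-1$. It follows that $t-1$ and $\chi$ generate the unit ideal of $\Z[t]$, and hence
$$
\Z^r=\ker\chi(B)\oplus\ker(B-I).
$$
Thus $B$ is conjugate over $\Z$ to $A\oplus(1)$ with $\chi_A=\chi$.

It remains to choose $s$ so that $\chi$, or equivalently $P_s(z)/(1-z)$, is irreducible. By \eqref{pencil},
$$
\frac{P_s(z)}{1-z}=\frac{P_0(z)}{1-z}-s\,z^2(1-z)(1+2z).
$$
The polynomial $P_0(z)/(1-z)$ does not vanish at $0$ or $1$. It has integer coefficients and leading coefficient $1$, so it does not vanish at $-1/2$ either. The right side is therefore linear in $s$ with coprime coefficients, and so it is irreducible in $\Q[s,z]$. By Hilbert's irreducibility theorem \cite[Chapter 9]{La}, it remains irreducible in $\Q[z]$ for infinitely many positive integers $s$. For any such $s\geq r$, Corollary \ref{criterion} applies.
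\qed

\subsection{Proof of Theorem C}
Let $A\in\GL_4(\Z)$ be the companion matrix of
$$
\chi(t)=t(t-2)(t^2+3)-1=t^4-2t^3+3t^2-6t-1 .
$$
We have $\chi(1)=-5$ and $\chi(-1)=11$. A factorization $(t^2+at+1)(t^2+a't-1)$ would require $a+a'=-2$, $a'-a=-6$ and $aa'=3$, which is impossible. So $\chi$ is irreducible. Newton's identities give $\tr A=2$ and $\tr A^2=-2$.

Since $\chi(2)<0$, there is a root $\lambda>2$. Since $\chi(-1/8)<0<\chi(-1)$, there is a root $\nu\in(-1,-1/8)$. Because $\tr A^2<0$, the other two roots form a non-real conjugate pair $\zeta,\bar\zeta$. They satisfy $|\zeta|^2=1/(\lambda|\nu|)<4$. Hence $A$ is of Perron type.

Let $g=f_A$. By Proposition \ref{iterates}, all sufficiently high iterates of $g$ have stable models. But $\tau_2(A)=-4$, so Theorem B shows that $g\times\id_Y$ has no stable model for any $Y$.
\qed

\end{document}
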